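\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\TC}{\textnormal{TC}}

\title[Galois descent without trace methods]{Galois descent for the $K$-theory of Witt vectors of finite length, without trace methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

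\begin{document}

\begin{abstract}
We give a short proof of Angeltveit's theorem that the $p$-adic $K$-theory of $W_n(k)$, for $k$ a perfect field of characteristic $p$, satisfies Galois descent on connective covers. The proof does not use topological Hochschild homology or the cyclotomic trace. It rests on a determinant identity for nilpotent endomorphisms and on the fact that a cyclic extension of degree $p$ in characteristic $p$ lies in a $\bZ_p$-extension.
\end{abstract}

\maketitle

\section{Introduction}
For a perfect field $k$ of characteristic $p$, the $p$-completion of $K(k)$ is the Eilenberg--Mac Lane spectrum $H\bZ_p$, so its behavior under Galois extensions is easy to describe. The rings $W_n(k)$ of Witt vectors of length $n \geq 2$ are another matter. They are not regular, their $K$-theory has a great deal of $p$-torsion, and that torsion is normally studied through topological cyclic homology.

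Angeltveit \cite[Theorem A]{An} used this approach to show that $K(W_n(k))$ nevertheless satisfies Galois descent. Our purpose is to derive his theorem directly from the basic properties of Quillen's $K$-groups.

\begin{lettertheorem} \label{t:A}
Let $k'/k$ be a finite Galois extension of perfect fields of characteristic $p$, with group $G$, and let $n \geq 1$. After $p$-completion, the natural map
\[
 K(W_n(k)) \to K(W_n(k'))^{hG}
\]
becomes an equivalence on connective covers.
\end{lettertheorem}

What we prove is a statement about the fiber $K(W_n(k),(p))$ of the reduction map $K(W_n(k)) \to K(k)$. It needs neither completion nor truncation.

\begin{lettertheorem} \label{t:B}
Under the same hypotheses, the natural map
\[
 K(W_n(k),(p)) \to K(W_n(k'),(p))^{hG}
\]
is an equivalence.
\end{lettertheorem}

The paper \cite{An} also contains calculations of $K$-groups and of ratios of their orders. We do not treat those here.

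\subsection{Main proof ideas}
Forcing $K$-theory to be invariant under polynomial extensions also makes it insensitive to nilpotent ideals. As a result $\Sigma K(W_n(k),(p))$ is the realization of a simplicial spectrum $X_\bullet(k)$ whose homotopy groups, in each simplicial degree, are sums of $NK$-groups (Section \ref{s:resolution}).

The $NK$-groups satisfy Galois descent and have no higher Galois cohomology. The reason is that $1-y$ is a norm from $W_n(k')[y]/(y^e)$ for every $e$, and a solution of this norm equation gives an explicit contracting homotopy (Section \ref{s:nil}).

It remains to pass descent through the realization, which does not commute with homotopy fixed points for a finite group. It does commute with homotopy fixed points for $\bZ$, since these are the fiber of a single map. So we embed an extension of degree $p$ in a $\bZ_p$-extension and work with a generator of the latter. The general case follows by a Sylow argument (Section \ref{s:descent}).

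\subsection{Relations to previous work}
The proof in \cite{An} combines the cyclotomic trace, a spectral sequence for the fixed points of $THH$ of a filtered ring, and the Hesselholt--Madsen calculation for $k[x]/(x^n)$ \cite{HeMa}. The shortest earlier route we know replaces the last two ingredients by \'etale descent for $\TC$, due to Geisser and Hesselholt \cite{GeHe}; see also \cite[Section 3]{HLL} and \cite{ClMa}. That route gives the relative statement as well. It requires the cyclotomic structure on $THH$, \'etale base change for $THH$, the trace map, and McCarthy's comparison of relative $K$-theory with relative $\TC$ \cite{Mc}. None of these is needed below.

The individual ingredients of our argument are classical. Descent for $NK$ is due to van der Kallen \cite{vdK}, following Vorst \cite{Vo}. The operators we use to prove it are a concrete form of the action of the big Witt vectors developed by Bloch, Stienstra and Weibel \cite{Bl,St,We81}. Weibel \cite{We81} used this action to show that relative $K$-groups such as ours are $p$-power torsion, and Lemma \ref{l:resolution} is a case of his nilinvariance theorem for homotopy $K$-theory \cite{We89}. Lemma \ref{l:tower} is due to Witt \cite{Wi}. The use of finite cohomological dimension to exchange descent with colimits is familiar from Thomason's work \cite{Th}; see also \cite{ClMa}. We prove each of these ingredients in the form we need. Our contribution is to combine them into a proof of descent for relative $K$-theory, an argument we have not found in the literature.

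\subsection{Conventions}
Rings are commutative, fields are perfect of characteristic $p$, and $n$ is fixed. We write $K$ for the connective $K$-theory spectrum and $NK_i(C)$ for the kernel of the map $K_i(C[t]) \to K_i(C)$ given by $t \mapsto 0$. Fibers, cofibers and realizations of spectra are meant in the homotopical sense.

We use the following results about $K$-theory.
\begin{enumerate}
\item[(K1)] $K$-theory commutes with finite products and filtered colimits. A short exact sequence $T' \to T \to T''$ of exact functors gives $T_*=T'_*+T''_*$. The identity component of $\Omega^\infty K(C)$ is $BGL(C)^+$. The map $K(k) \to K(k[t_1,\ldots,t_m])$ is an equivalence, and $K_0$ is unchanged on dividing by a nilpotent ideal. See \cite{Qu,We13}.
\item[(K2)] For $i \geq 0$ there is a natural isomorphism $NK_{i+1}(C) \cong \Nil_i(C)$, with $\Nil_i$ as defined in Section \ref{s:nil}. See \cite{Gr} or \cite[Theorem V.8.1]{We13}.
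\item[(K3)] For $i \geq 1$ the group $K_i(k)$ is uniquely $p$-divisible. See \cite{Hi} or \cite[Corollary 5.5]{Kr}.
\end{enumerate}
The last of these is needed only to deduce Theorem \ref{t:A} from Theorem \ref{t:B}.

\section{Descent for nilpotent endomorphisms} \label{s:nil}
In this section we construct operators on the $K$-theory of nilpotent endomorphisms and use them to prove Galois descent for $NK$.

\subsection{A determinant identity}
For a ring $C$, let $\cN(C)$ be the category of pairs $(P,\nu)$, where $P$ is a finitely generated projective $C$-module and $\nu$ is a nilpotent endomorphism of $P$. For $e \geq 1$, let $\cN^e(C)$ be the full subcategory on which $\nu^e=0$. Both are exact categories, with exactness tested on the underlying modules. Let $\Nil_i(C)$ and $\Nil_i^e(C)$ be the kernels of the forgetful maps from their $i$th $K$-groups to $K_i(C)$. Then
\[
 \Nil_i(C) = \colim_e \Nil_i^e(C),
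\]
and we write $\iota : \Nil_i^e(C) \to \Nil_i(C)$ for the canonical map.

Fix $e$, and let $\Gamma_r(C)$ be the group of $r \times r$ matrices over $C[y]/(y^e)$ that are congruent to $1$ modulo $y$. Given $U=1+U_1y+\cdots+U_{e-1}y^{e-1}$ in $\Gamma_r(C)$ and $(P,\nu)$ in $\cN^e(C)$, define an endomorphism of the $C[z]$-module $P^r[z]$ by
\[
 f_U = z^e\, U(\nu/z) = z^e + U_1 \nu z^{e-1} + \cdots + U_{e-1}\nu^{e-1}z.
\]
Since $\nu^e=0$ and $\nu$ commutes with matrices over $C$, we have
\begin{equation} \label{eq:product}
 f_U f_V = z^e f_{UV}.
\end{equation}
As $f_U$ is monic, it is injective, and division with remainder identifies its cokernel with $P^{re}$ as a $C$-module, naturally in $(P,\nu)$. The cokernel is killed by $z^{2e}=f_Uf_{U^{-1}}$. Thus
\[
 T_U(P,\nu) = (\coker f_U,\, z)
\]
defines an exact functor $\cN^e(C) \to \cN(C)$, compatible with base change in $C$. On underlying modules it is $P \mapsto P^{re}$, so it induces a homomorphism
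\[
 [U] : \Nil_i^e(C) \to \Nil_i(C).
\]

\begin{lemma} \label{l:det}
For $U,V \in \Gamma_r(C)$ we have $[UV]=[U]+[V]$ and $[U]=[\det U]$. Moreover, $[1-y]=\iota$.
\end{lemma}

\begin{proof}
Injective endomorphisms $f$ and $g$ of a module give a short exact sequence
\[
 0 \to \coker g \to \coker fg \to \coker f \to 0.
\]
The functor $(P,\nu) \mapsto (P^r[z]/z^a,\, z)$ does not involve $\nu$, so it induces zero on $\Nil_i^e(C)$. Applying additivity to the two sides of \eqref{eq:product} therefore gives $[U]+[V]=[UV]$. In the same way, $f_{1-y}=z^{e-1}(z-\nu)$ and $(\coker(z-\nu),z) \cong (P,\nu)$ give $[1-y]=\iota$.

If $U$ is triangular, then $T_U$ has a filtration whose quotients are the functors attached to the diagonal entries $u_1,\ldots,u_r$ of $U$. Hence $[U]=\sum_j [u_j]=[\det U]$. By Gaussian elimination, every $U \in \Gamma_r(C)$ is the product of a lower and an upper triangular element of $\Gamma_r(C)$: all pivots are congruent to $1$ modulo $y$, and all multipliers are divisible by $y$. So $[U]=[\det U]$ in general.
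\end{proof}

\subsection{A contracting homotopy}
Let $k'/k$ be a finite Galois extension with group $G$ of order $r$, and put $R=W_n(k)$ and $R'=W_n(k')$. Then $R'$ is a free $R$-module of rank $r$. The trace $\operatorname{tr}: R' \to R$ is surjective and the map $R' \otimes_R R' \to \prod_G R'$, $a \otimes b \mapsto (a\,g(b))_g$, is an isomorphism, because both statements hold modulo the nilpotent ideal $(p)$. For an $R$-algebra $C$ we write $C'=R' \otimes_R C$.

\begin{prop} \label{p:NK}
Let $B$ be an $R$-algebra and let $i \geq 0$. Then $NK_{i+1}(B)$ is $p$-power torsion and maps isomorphically onto $NK_{i+1}(B')^G$, and $H^j(G;NK_{i+1}(B'))=0$ for $j>0$.
\end{prop}

\begin{proof}
By (K2) we may work with $\Nil_i$. The element $1-y$ lies in the finite $p$-group $\Gamma_1(\bZ/p^n)$, so Lemma \ref{l:det} shows that a power of $p$ kills $\iota$. Letting $e$ vary proves the first claim.

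Now fix $e$ and an $R$-basis of $R'$. Multiplication by an element $u \in \Gamma_1(R')$ has a matrix $U \in \Gamma_r(R)$. For $u=1+ay^j$ we have $\det U \equiv 1+\operatorname{tr}(a)y^j$ modulo $y^{j+1}$. Since the trace is surjective, we can choose $a_1,\ldots,a_{e-1}$ successively so that $u=\prod_j(1+a_jy^j)$ satisfies $\det U=1-y$.

For an $R$-algebra $C$, let $\rho$ be the composite
\[
 \Nil_i^e(C') \xrightarrow{[u]} \Nil_i(C') \longrightarrow \Nil_i(C),
\]
where the second map is restriction of scalars. Both maps are natural in $C$. Let $\delta : \Nil_i^e(C) \to \Nil_i^e(C')$ be extension of scalars. Our basis identifies $R' \otimes_R P$ with $P^r$ and $f_u$ with $f_U$, so Lemma \ref{l:det} gives
\begin{equation} \label{eq:retraction}
 \rho\delta = [U] = [\det U] = [1-y] = \iota.
\end{equation}

Put $B_0=B$ and $B_{j+1}=R' \otimes_R B_j$. For $0 \leq a \leq j$, let $\delta_a : B_j \to B_{j+1}$ insert a $1$ after the first $a$ tensor factors. With differential $d=\sum_a (-1)^a\delta_a$ we obtain the Amitsur complex
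\begin{equation} \label{eq:amitsur}
 0 \to \Nil_i(B_0) \to \Nil_i(B_1) \to \Nil_i(B_2) \to \cdots,
\end{equation}
which is the colimit of the analogous complexes for $\Nil_i^e$. Equation \eqref{eq:retraction} says that $\rho\delta_0=\iota$, and naturality says that $\rho\delta_{a+1}=\delta_a\rho$. Hence $\rho d+d\rho=\iota$. Every cocycle in \eqref{eq:amitsur} comes from a cocycle for some $e$, and is therefore a coboundary. So \eqref{eq:amitsur} is exact.

Finally, $B_{j+1} \cong \prod_{G^j}B'$ by the map whose $(g_1,\ldots,g_j)$-component is
\[
 a_0 \otimes \cdots \otimes a_j \otimes b \mapsto a_0 \cdot g_1(a_1) \cdots (g_1 \cdots g_j)(a_j) \otimes b.
\]
Since $\Nil_i$ preserves finite products, this identifies \eqref{eq:amitsur} with the standard cochain complex of $G$ with coefficients in $\Nil_i(B')$, augmented by $\Nil_i(B)$. The result follows.
\end{proof}

\section{A simplicial resolution of relative $K$-theory} \label{s:resolution}
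In this section we build $K(W_n(k),(p))$ out of spectra to which Proposition \ref{p:NK} applies. For a ring $C$, let $C[\Delta^\bullet]$ be the usual simplicial ring with
\[
 C[\Delta^m] = C[t_0,\ldots,t_m]/(t_0+\cdots+t_m-1) \cong C[t_1,\ldots,t_m].
\]
Define a simplicial spectrum $X_\bullet(k)$ and its realization $X(k)$ by
\[
 X_m(k) = \operatorname{cofib}\big(K(W_n(k)) \to K(W_n(k)[\Delta^m])\big), \qquad X(k)=|X_\bullet(k)|.
\]
By (K1) we have $K_0(W_n(k)[\Delta^m])=\bZ$ for all $m$, and in particular $\pi_0X_m(k)=0$.

\begin{lemma} \label{l:resolution}
There is an equivalence $X(k) \simeq \Sigma K(W_n(k),(p))$, natural in $k$.
\end{lemma}

\begin{proof}
Put $R=W_n(k)$. Since $K(k) \simeq |K(k[\Delta^\bullet])|$ by (K1), it suffices to show that
\begin{equation} \label{eq:nilinvariance}
 |K(R[\Delta^\bullet])| \to |K(k[\Delta^\bullet])|
\end{equation}
is an equivalence.

As $p$ is nilpotent, the map of simplicial groups $GL(R[\Delta^\bullet]) \to GL(k[\Delta^\bullet])$ is surjective with kernel $1+M$, where $M$ consists of the finitely supported matrices over $pR[\Delta^\bullet]$. Now $M$ is a module over the simplicial ring $\bZ[\Delta^\bullet]$, and $\pi_0\bZ[\Delta^\bullet]$ is the zero ring because the two faces of $t_0 \in \bZ[\Delta^1]$ are $0$ and $1$. So $M$ is contractible, and $|BGL(R[\Delta^\bullet])| \to |BGL(k[\Delta^\bullet])|$ is an equivalence.

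The plus construction does not change homology, and $\Omega^\infty$ commutes with realizations of connective spectra. Hence \eqref{eq:nilinvariance}, which is the identity of $\bZ$ on $\pi_0$, induces a homology equivalence on the identity components of the infinite loop spaces. These spaces are simple, so it is an equivalence.
\end{proof}

\begin{lemma} \label{l:levelwise}
The groups $\pi_*X_m(k)$ are $p$-power torsion. For a finite Galois extension $k'/k$ with group $G$, we have $\pi_*X_m(k) \cong (\pi_*X_m(k'))^G$ and $H^j(G;\pi_*X_m(k'))=0$ for $j>0$. Consequently $X_m(k) \to X_m(k')^{hG}$ is an equivalence.
\end{lemma}

\begin{proof}
For $i \geq 1$, adjoining one variable at a time gives a natural isomorphism
\[
 \pi_iX_m(k) \cong \bigoplus_{0 \leq j<m} NK_i(W_n(k)[t_1,\ldots,t_j]).
\]
So the claims about homotopy groups follow from Proposition \ref{p:NK}. They show that the homotopy fixed point spectral sequence is concentrated on the line $j=0$, which gives the last claim.
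\end{proof}

\section{Descent for the realization} \label{s:descent}
In this section we pass from $X_m$ to $X$ and prove the two theorems. We say that a finite Galois extension $k'/k$ with group $G$ \emph{satisfies descent} if $X(k) \to X(k')^{hG}$ is an equivalence.

\begin{remark}
This is not a formal consequence of Lemma \ref{l:levelwise}. For $G=C_p$ and $Y_\bullet=H\bF_p \wedge (E_\bullet G)_+$, each $\pi_*Y_m$ has no higher cohomology, yet $|Y_\bullet^{hG}|$ is connective while $|Y_\bullet|^{hG} \simeq H\bF_p^{hG}$ is not. The additional input comes from the Galois theory of $k$.
\end{remark}

\subsection{Extensions of degree $p$}

\begin{lemma}[Witt] \label{l:tower}
Every Galois extension $k'/k$ of degree $p$ is contained in a Galois extension $k_\infty/k$ with group $\bZ_p$.
\end{lemma}

\begin{proof}
By Artin--Schreier theory, $k'$ is generated by any root of $x^p-x-a$, for a suitable $a \in k$. Lift $a$ to $\tilde a \in W(k)$, and let $\phi$ be the Frobenius of $W(\bar k)$. The map $\phi-1$ has kernel $\bZ_p$. It is surjective modulo $p$, hence surjective by completeness. Choose $\alpha$ with $\phi(\alpha)-\alpha=\tilde a$. Then $\chi(g)=g(\alpha)-\alpha$ defines a continuous homomorphism $\Gal(\bar k/k) \to \bZ_p$. Its reduction modulo $p$ has kernel $\Gal(\bar k/k')$ and so is surjective. Hence $\chi$ is surjective, and we take $k_\infty$ to be the fixed field of its kernel.
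\end{proof}

\begin{prop} \label{p:cyclic}
Every Galois extension $k'/k$ of degree $p$ satisfies descent.
\end{prop}

\begin{proof}
Choose $k_\infty$ as in Lemma \ref{l:tower}, and let $k_j$ be its subextension of degree $p^j$, so that $k_1=k'$. Let $\bZ$ act on $k_\infty$ through a topological generator $\sigma$ of the Galois group. For fixed $i$ and $m$, write $L(-)=\pi_iX_m(-)$. We claim that
\begin{equation} \label{eq:sigma}
 0 \to L(k) \to L(k_\infty) \xrightarrow{\sigma-1} L(k_\infty) \to 0
\end{equation}
is exact. Since $L(k_\infty)=\colim_j L(k_j)$, Lemma \ref{l:levelwise} identifies the kernel of $\sigma-1$ with $L(k)$. For surjectivity, take $x \in L(k_j)$ and choose $s$ with $p^sx=0$. The image $x'$ of $x$ in $L(k_{j+s})$ is fixed by $\sigma^{p^j}$, so its norm is
\[
 \sum_{0 \leq a<p^{j+s}} \sigma^a x' = p^s \sum_{0 \leq a<p^j} \sigma^a x' = 0.
\]
As $H^1(\bZ/p^{j+s};L(k_{j+s}))=0$, it follows that $x'$ is in the image of $\sigma-1$.

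For a spectrum $Y$ with $\bZ$-action, $Y^{h\bZ}$ is the fiber of $\sigma-1 : Y \to Y$. So \eqref{eq:sigma} says that $X_m(k) \to X_m(k_\infty)^{h\bZ}$ is an equivalence. Fibers of maps of spectra commute with realization, and therefore
\[
 X(k) \xrightarrow{\ \simeq\ } X(k_\infty)^{h\bZ}.
\]
The same argument for $k_\infty/k'$ and $\sigma^p$ shows that the $\bZ/p$-equivariant map $X(k') \to X(k_\infty)^{h(p\bZ)}$ is an equivalence. Thus in
\[
 X(k) \to X(k')^{h\bZ/p} \to \big(X(k_\infty)^{h(p\bZ)}\big)^{h\bZ/p} \simeq X(k_\infty)^{h\bZ}
\]
both the second map and the composite are equivalences. Hence so is the first map.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{t:B}]
By Lemma \ref{l:resolution} we must show that $k'/k$ satisfies descent. If $H$ is normal in $G$, then $X(k')^{hG} \simeq (X(k')^{hH})^{hG/H}$, so descent for $k'/(k')^H$ and for $(k')^H/k$ implies descent for $k'/k$. By Proposition \ref{p:cyclic} and induction, descent holds whenever $G$ is a $p$-group.

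For general $G$ and a subgroup $H$, Lemma \ref{l:levelwise} shows that $k'/(k')^H$ satisfies descent if and only if the interchange map
\[
 c_H : |X_\bullet(k')^{hH}| \to |X_\bullet(k')|^{hH}
\]
is an equivalence. Let $S$ be a Sylow $p$-subgroup of $G$, so that $c_S$ is an equivalence. For any spectrum $Y$ with $G$-action there are natural equivariant maps
\[
 Y \to \prod_{G/S} Y \simeq \bigvee_{G/S} Y \to Y,
\]
whose composite is multiplication by $[G:S]$ on homotopy groups. Taking homotopy fixed points gives natural maps $Y^{hG} \to Y^{hS} \to Y^{hG}$, whose composite is an equivalence when $Y$ is $p$-local. The spectra $X_m(k')$ are $p$-local by Lemma \ref{l:levelwise}, and hence so is their realization. So $c_G$ is a retract of $c_S$ and is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
By Theorem \ref{t:B}, the cofiber $Q$ of $K(W_n(k)) \to K(W_n(k'))^{hG}$ is also the cofiber of $K(k) \to K(k')^{hG}$. By (K3), the map $K(k) \to K(k')$ becomes the identity of $H\bZ_p$ after $p$-completion, and it is equivariant for the trivial action on the source. Since $p$-completion commutes with cofibers and homotopy fixed points,
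\[
 Q^\wedge_p \simeq \operatorname{cofib}\big(H\bZ_p \to (H\bZ_p)^{hG}\big).
\]
The homotopy of this spectrum is $H^j(G;\bZ_p)$ in degree $-j$ for $j \geq 1$, and zero in nonnegative degrees. Hence the $p$-completed map is an isomorphism on $\pi_i$ for all $i \geq 0$.
\end{proof}

\begin{remark}
The conclusion is the same if the connective cover is taken before completing. Put $Y=K(W_n(k'))^{hG}$. The map $(\tau_{\geq 0}Y)^\wedge_p \to \tau_{\geq 0}(Y^\wedge_p)$ is injective on homotopy groups because $(\tau_{<0}Y)^\wedge_p$ has no homotopy in positive degrees. It is surjective because the equivalence just established factors through it.
\end{remark}

\end{document}
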